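\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\sa}{\mathsf{a}}
\renewcommand{\b}{\mathsf{b}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Markoff maps and signatures of TQFT}
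\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We write the signature of the $\SU_2$-TQFT at the root $\exp(i\pi q/p)$ as a sum over the intersection points of two curves in the Markoff surface. As applications, (a) we prove the hypothesis under which March\'e and Yoon obtained the asymptotics of the signature, and we extend their formula to every rational limit point and every arithmetic progression; (b) we prove a reciprocity law in every genus; and (c) we show that in genus $g\ge3$ the growth exponent along a quadratic irrational can be arbitrarily close to the Verlinde exponent $3g-3$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For coprime odd integers $0<q<p$, the $\SU_2$-TQFT at the root $\exp(i\pi q/p)$ attaches a Hermitian space to the closed surface of genus $g$. We denote its signature by $\sigma_g(q/p)$ and assume throughout that $g\ge2$. March\'e and Yoon \cite{MY} computed the asymptotics of $\sigma_g$ along the Farey neighbours of a fraction with even numerator, assuming an unproved condition (H). This article proves (H), treats all other limit points and progressions, and derives these results from a residue formula which also describes how $\sigma_g$ transforms under the modular group.

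\subsection{About signatures of TQFT}
Set $\epsilon_k=(-1)^{\lfloor kq/p\rfloor}$, $P_{-1}=0$, $P_0=1$ and $P_k=\epsilon_kXP_{k-1}+P_{k-2}$. Then $P_{p-1}$ is the Riley polynomial of the two-bridge knot $K(p,q)$, and its roots are simple and non-zero. Our only input from TQFT is the formula
\begin{equation}\label{sign}
\sigma_g(q/p)=\sum_{P_{p-1}(X)=0}\big(-P_{p-2}(X)P'_{p-1}(X)\big)^{g-1},
\end{equation}
due to Deroin--March\'e and March\'e \cite{DM,Mar}; see also \cite[Section 3.3]{MY}.

Call a primitive vector $(q,p)\in\Z^2$ \emph{odd} if $q$ and $p$ are odd. We write $\sigma_g(q,p)=\sigma_g(q/p)$ for $0<q<p$, and extend $\sigma_g$ to all odd vectors by $\sigma_g(1,1)=0$ and
\begin{equation}\label{sym}
\sigma_g(-q,-p)=\sigma_g(q+2p,p)=\sigma_g(q,p),\qquad \sigma_g(-q,p)=(-1)^{g-1}\sigma_g(q,p).
\end{equation}

Let $\Gamma(2)\subset\SL_2(\Z)$ be the principal congruence subgroup of level $2$, and put $c_g=2\zeta(2g-2)(2\pi^2)^{1-g}$, so that the dimension of the TQFT space is asymptotic to $c_gp^{3g-3}$. Take $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma(2)$ with $0\le b<d$ and $c>0$. According to \cite[Theorem 3.1]{MY}, $\sigma_g(\frac{a+bn}{c+dn})$ is a polynomial in the odd integer $n$. If (H) holds, its leading term is $c_g\Tr(\Omega_W^{g-1})n^{3g-3}$ for an explicit Frobenius algebra $(W,\Omega_W)$. Condition (H), recalled in Section~\ref{sec.H}, was checked there for $d<100$ and expected in general. The non-vanishing of the trace was not addressed.

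\begin{theoremA}[Theorem~\ref{thm.H}]\label{A}
Condition \textup{(H)} always holds.
\end{theoremA}

\subsection{About Farey polynomials}
Define polynomials $f_v=f_{-v}$, for $v\in\Z^2$ primitive, by
$$f_{(1,0)}=0,\qquad f_{(b,1)}=i^bx,\qquad f_{v+v'}+f_{v-v'}=f_vf_{v'}\quad\text{for every basis }(v,v').$$
Then $f_{(b,d)}(x)^2=\Phi_{b/d}(x^2)$ with $\Phi_{b/d}\in\Z[z]$ of degree $|d|$. For instance, $\Phi_{0/1}=z$, $\Phi_{1/2}=-z^2$ and $\Phi_{2/3}=z(z+1)^2$. Up to normalization, these are the Farey polynomials of Keen and Series \cite{KS}; see \cite{Che,EMS} for the recursion. The solutions of $\Phi_{b/d}=4$ include the cusp of slope $b/d$ on the boundary of the Riley slice. We set
$$A_g(b/d)=\sum_{\Phi_{b/d}(z)=4}\Phi_{b/d}'(z)^{g-1},\qquad B_g(b/d)=\sum_{\Phi_{b/d}(z)=4}\Big(\frac{z\,\Phi_{b/d}'(z)}4\Big)^{g-1}.$$
Multiple roots, if there are any, contribute $0$.

\subsection{Asymptotics at every rational point}
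Our main theorem needs no auxiliary hypothesis.

\begin{theoremA}[Theorem~\ref{thm.main} and Proposition~\ref{prop.odd}]\label{B}
Let $b/d$ be a reduced fraction with $d\ge1$, and let $(q,p)$ be an odd vector with $\Delta=qd-pb\neq0$. Choose $\beta\in\Z$ with $(b,d)\equiv\beta(q,p)\pmod\Delta$. For even $n$, set $(q_n,p_n)=(q,p)+n\Delta(b,d)$.
\begin{enumerate}
\item The signature $\sigma_g(q_n,p_n)$ is a polynomial in $n\in2\Z$ of degree at most $3g-3$, and its coefficient of $n^{3g-3}$ is
$$c_g\,A_g(b/d)\,B_g(\beta/\Delta).$$
\item This coefficient is non-zero if $4\nmid d\Delta$ and $d,g$ are not both even. For any $b/d$ and $(q,p)$, it is non-zero for infinitely many $g$.
\end{enumerate}
\end{theoremA}

The odd vectors with a given value of $qd-pb\ne0$ form finitely many such progressions. Hence the theorem covers every non-constant sequence $\frac{a+bn}{c+dn}$ with coprime odd numerator and denominator, once $n$ is split into residue classes. The sequences of \cite{MY} are the case $\Delta=1$, $b$ even. There $B_g=1$, so the trace in \cite{MY} equals $A_g(b/d)$, which we show to be an odd integer. Here are some values.
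\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|ccccc|}
\hline
Genus $g$&2&3&4&5&6\\ \hline
$A_g(2/3)$&1&1&1345&1793&2241\\
$A_g(1/2)$&0&$-32$&0&512&0\\
$B_g(1/3)$&9&25&57&65&$-311$\\ \hline
\end{tabular}
\end{center}
The first row recovers the example in \cite{MY}, where $1793$ is misprinted as $1762$. The second row shows that the degree can drop below $3g-3$.

The proof has three steps.
\begin{enumerate}
\item[Step 1:] We identify the summand of \eqref{sign} with a power of the symplectic product of two tangent vectors, at a point where two lines of the Markoff surface meet.
\item[Step 2:] Passing from $(q,p)$ to $(q_n,p_n)$ applies a Dehn twist to one of the lines. In coordinates $(t,w)$ adapted to the twist, it reads $w\mapsto t^nw$.
\item[Step 3:] The residue theorem replaces the sum by residues over $t=\pm1,\pm i$. These involve only finite jets of the lines and are polynomial in $n$.
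\end{enumerate}
Writing a trace as $t+t^{-1}$ and localizing at $t=\pm1$ are ideas from \cite{MY}. Here the localization is exact and treats the two curves symmetrically.

\subsection{Reciprocity and quadratic irrationals}
In genus $2$, March\'e and Masbaum \cite{MM} conjectured, and Murakami \cite{Mur} proved, that
$$\sigma_2\big(\tfrac q{2q+p}\big)-\sigma_2\big(\tfrac qp\big)=2q^2+2qp+p^2-1.$$
The hope of finding modular properties in higher genus is expressed in \cite{MM}. Our residue formula provides them. For $s\in\Z^2$ primitive, let $T_s(v)=v+\det(v,s)s$.

\begin{theoremA}[Section~\ref{sec.rec}]\label{C}
For each $g\ge2$ there are a representation $\rho:\Gamma(2)\to\GL_N(\Q)$ and a map $\Sigma$ from odd vectors to $\Q^N$, with first coordinate $\sigma_g$, such that
$$\Sigma(\gamma r)=\rho(\gamma)\Sigma(r)\quad\text{for all }\gamma\in\Gamma(2)\text{ and all odd }r.$$
Moreover $(\rho(T_s^2)-I)^{3g-2}=0$ for every primitive $s$.
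\end{theoremA}

In particular, $\sigma_g(T_{s_1}^{n_1}\cdots T_{s_k}^{n_k}r)$ is a polynomial in the even integers $n_1,\ldots,n_k$, and each sequence $k\mapsto\sigma_g(\gamma^kr)$ satisfies a linear recurrence of order at most $N$.

It is also proved in \cite{MM} that $\sigma_2(q/p)/p^2$ has a limit along the convergents of any irrational number of irrationality exponent less than $3$. This includes all quadratic irrationals. The corresponding statement with $p^{2g-2}$ fails in every higher genus.

\begin{theoremA}[Section~\ref{sec.quad}]\label{D}
For all $g\ge3$ and $\delta>0$, there is a quadratic irrational in $(0,1)$ with infinitely many convergents $q/p$ such that $q,p$ are odd and $|\sigma_g(q/p)|>p^{3g-3-\delta}$.
\end{theoremA}

The exponent $3g-3$ is optimal, since the signature is bounded by the dimension.

\subsection{Back to two-bridge knots}
The description of parabolic representations of two-bridge knot groups by Markoff maps with two zeros is classical; see \cite{ASWY}. By \cite{MY}, the quantity $-P_{p-2}P'_{p-1}$ in \eqref{sign} is the adjoint Reidemeister torsion up to an explicit factor. Step 1 therefore interprets this torsion as a symplectic product. The equation $\Phi_{b/d}=4$ says that the curve along which we twist is parabolic as well, in line with the expectation formulated in \cite[Section 1.4]{MY}.

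Some questions remain open. We do not classify the cases where the coefficient in Theorem~\ref{B} vanishes, and we do not compute $\rho$. Theorem~\ref{D} also does not settle \cite[Question 5.1]{MM}, which concerns almost every irrational number.

\section{Two-bridge knots and the Markoff surface}

\subsection{Geometric setting}
Following Bowditch \cite{Bow}, a \emph{Markoff map} is a family of complex numbers $\phi_v=\phi_{-v}$, indexed by primitive vectors, such that for every basis $(v,v')$ of $\Z^2$
\begin{equation}\label{markoff}
\phi_{v+v'}+\phi_{v-v'}=\phi_v\phi_{v'},\qquad \phi_v^2+\phi_{v'}^2+\phi_{v+v'}^2=\phi_v\phi_{v'}\phi_{v+v'}.
\end{equation}
For each basis, $(\phi_v,\phi_{v'},\phi_{v+v'})$ identifies the set $\calM$ of Markoff maps with the cubic surface defined by the second equation. Its only singular point is the origin $O$. We regard the $\phi_v$ as functions on $\calM$, and write $e_1=(1,0)$, $e_2=(0,1)$.

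The group $\GL_2(\Z)$ acts on $\calM$ by $\phi_{\gamma v}(\gamma P)=\phi_v(P)$. The group $K$ of characters $\chi:\Z^2\to\{\pm1\}$ acts by $\phi_v\mapsto\chi(v)\phi_v$. The Poincar\'e residue
\begin{equation}\label{omega}
\omega=\frac{2\,d\phi_{v'}\wedge d\phi_v}{\phi_{v'+v}-\phi_{v'-v}},\qquad \det(v,v')=1,
\end{equation}
is a symplectic form on $\calM\setminus\{O\}$, proportional to Goldman's. It is unchanged when $(v,v')$ is replaced by $(v',-v)$ or $(v',-v-v')$, so it does not depend on the basis. It is $K$-invariant, and $\gamma^*\omega=\det(\gamma)\,\omega$.

We use three kinds of curves, each equipped with a vector field. Let $\det(v,v')=1$.
\begin{itemize}
\item The curve $L_v=\{\phi_v=0\}$ consists of the two lines $(\phi_{v'},\phi_{v+v'})=(y,\lambda y)$, $\lambda=\pm i$. It carries the field $\eta=y\partial_y$, which does not depend on $v'$. By \eqref{omega}, at a point of $L_v\setminus\{O\}$ one has
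\begin{equation}\label{omegaL}
\omega(\,\cdot\,,\eta)=-\lambda^{-1}d\phi_v.
\end{equation}
\item The curve $H_v=\{\phi_v^2=4\}$ consists of the four disjoint lines $\phi_v=2\varepsilon$, $\phi_{v+v'}-\varepsilon\phi_{v'}=\pm2i$, with $\varepsilon=\pm1$. It carries the field $\eta$ defined by $\omega(\,\cdot\,,\eta)=\frac12d(\phi_v^2)$. By \eqref{omega}, $\eta(\phi_{v'})=\pm4i$ is constant on each line.
\item The line $\ell\subset L_{e_1}$ is $(\phi_{e_2},\phi_{e_1+e_2})=(x,ix)$. It carries the field $\xi=x^{-1}\partial_x$. For $\gamma\in\Gamma(2)$, we transport $x$ and $\xi$ to $\gamma\ell$.
\end{itemize}
The group $K$ preserves $(L_v,\eta)$ and $(H_v,\eta)$ and permutes their lines transitively. For $\gamma\in\SL_2(\Z)$ we have $\gamma L_v=L_{\gamma v}$ and $\gamma H_v=H_{\gamma v}$, compatibly with $\eta$. The restriction of $\phi_v$ to $\ell$ is the polynomial $f_v$ of the introduction.

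\subsection{Farey polynomials}
Let $\Psi_d\in\Z[x]$ be defined by $\Psi_d(\tau+\tau^{-1})=\tau^d+\tau^{-d}$.

\begin{Lemma}\label{lem.deg}
For $d\ge1$, $i^{-b}f_{(b,d)}$ is a monic integer polynomial of degree $d$. It has the parity of $d$, vanishes at $0$, and is congruent to $\Psi_d$ modulo $2$. For $s\neq\pm v$, the function $\phi_s$ has degree $|\det(v,s)|$ on each line of $L_v$ and of $H_v$.
\end{Lemma}
\begin{proof}
The case $d=1$ is clear. If $d\ge2$, write $(b,d)=v+v'$ for a basis whose second coordinates $d_1,d_2$ are positive. The first statement follows by induction from $f_{v+v'}=f_vf_{v'}-f_{v-v'}$ and $\Psi_{d_1+d_2}=\Psi_{d_1}\Psi_{d_2}-\Psi_{|d_1-d_2|}$, where $\Psi_0=2$. The actions of $\SL_2(\Z)$ and $K$ give the statement for $L_v$. On a line of $H_v$ where $\phi_v=2$, each $\phi_{v'+kv}=\phi_{v'}\pm2ik$ has degree one, and the same induction applies.
\end{proof}

The next proposition is the reason why (H) holds. The assertion on $f$ is Riley's argument \cite{Ril}. That argument does not apply directly to $f\pm2$, which has double roots modulo $2$, so we first separate these roots by a factorization.

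\begin{Proposition}\label{prop.simple}
If $d$ is odd and $f=f_{(b,d)}$, then $f$ and $f^2-4$ have simple roots. Hence, if $\det(v,s)$ is odd, then $\phi_s$ is unramified over $0$ and $\pm2$ on each line of $L_v$.
\end{Proposition}
\begin{proof}
We may assume $d\ge3$. Write $f=i^bxR(x^2)$ with $R\in\Z[z]$ monic. In characteristic $2$, $R$ vanishes at $\tau^2+\tau^{-2}$ whenever $\tau^d=1\neq\tau$. These are $(d-1)/2=\deg R$ distinct non-zero elements. So $R(0)$ is odd and $f$ has simple roots.

Now write $(b,d)=v+v'$ as above, with $d_1>d_2\ge1$. Fix $\varepsilon=\pm1$ and put $G=f_v-\varepsilon f_{v'}$. Equation~\eqref{markoff} gives
$$(G-2i)(G+2i)=(f-2\varepsilon)(f_vf_{v'}-f-2\varepsilon).$$
The polynomials $G\pm2i\in\Z[i][x]$ have degree $d_1$ and a unit as leading coefficient. Modulo $1+i$, both reduce to
$$\Psi_{d_1}+\Psi_{d_2}=\tau^{-d_1}(\tau^{d}+1)(\tau^{d'}+1),\qquad d'=d_1-d_2.$$
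Since $d$ and $d'$ are odd and coprime, this polynomial in $x=\tau+\tau^{-1}$ has $1+\frac{d-1}2+\frac{d'-1}2=d_1$ distinct roots. Thus $G-2i$ and $G+2i$ have simple roots, and they clearly have no root in common. So their divisor $f-2\varepsilon$ has simple roots.
\end{proof}

\begin{Proposition}\label{prop.odd}
Write $A_g=A_g(b/d)$ and $B_g=B_g(b/d)$, with $d\ge1$.
\begin{enumerate}
\item If $d$ is odd, then $A_g$ and $B_g$ are odd integers.
\item If $d\equiv2\pmod4$, then $B_g/2^g$ is an odd integer, and so is $A_g/2^{2g-1}$ when $g$ is odd.
\item For any two fractions, $A_g(b/d)B_g(b'/d')\neq0$ for infinitely many $g$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $E,F\in\Z[i][x]$, with $F$ monic and $F\equiv xR_0(x)^2\pmod2$ for a monic $R_0\in\Z[x]$. Counting roots with multiplicity, we have
\begin{equation}\label{mod2}
\sum_{F(x)=0}E(x)\equiv E(0)\pmod{2\Z[i]}.
\end{equation}
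Indeed, the sum is a polynomial over $\Z[i]$ in the coefficients of $F$, and the congruence is clear for $F=xR_0^2$.

(1) Write $f_{(b,d)}=i^bxR(x^2)$. The roots of $\Phi_{b/d}-4$ are the squares $z=x^2$ of the roots of $xR(x^2)-2i^{-b}\equiv xR(x)^2$. At these points
$$\Phi'=(-1)^b(R^2+2zRR'),\qquad z\Phi'/4=z\Phi'/\Phi=1+i^bx^3R'(x^2).$$
Since $R(0)$ is odd and $A_g,B_g$ are rational, \eqref{mod2} gives the claim.

(2) Here $\Phi=-z^2R(z)^2$, where $R\in\Z[z]$ is monic and $zR\equiv\Psi_{d/2}(z)\equiv zR_0(z)^2\pmod2$, with $R_0(0)$ odd. In particular $R'=2S$ with $S\in\Z[z]$. The roots of $\Phi-4$ are those of $zR-2i$ together with their complex conjugates. At the former, $\Phi'=-4i(R+2zS)$ and $z\Phi'/4=2(1-iz^2S)$. Apply \eqref{mod2} and take real parts.

(3) As $f_{(b,d)}'$ has degree $d-1$, the polynomial $f_{(b,d)}^2-4$ has at least $d+1$ distinct roots, hence a simple one. So the product is the sum of the $(g-1)$-th powers of finitely many numbers which are not all zero. By the Vandermonde determinant, it cannot vanish for all large $g$.
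\end{proof}

\subsection{Computation of the signature}
Let $\gamma\in\Gamma(2)$, and let $C$ be either $L_r$ with $r$ odd, or $H_v$ with $v$ primitive. By Lemma~\ref{lem.deg}, $\gamma\ell\cap C$ is finite. We define
$$I(\gamma\ell,C)=\sum_{P\in\gamma\ell\cap C,\ P\neq O}\omega_P(\xi,\eta)^{g-1}.$$
Clearly $I(\gamma\ell,C)=I(\ell,\gamma^{-1}C)$.

We recall some facts on cutting sequences \cite{Bow,Lot}. Let $v=(q,p)$ be primitive with $q,p\ge1$. Follow the open segment from the origin to the point of abscissa $p$ and ordinate $q$. Write $\sa$ at each vertical line and $\b$ at each horizontal line of the integer grid. The resulting word $\sw_v$ is a palindrome. If $v$ and $v'$ have positive entries and $\det(v,v')=1$, then
\begin{equation}\label{words}
\sw_{v+v'}=\sw_v\,\sa\b\,\sw_{v'}=\sw_{v'}\,\b\sa\,\sw_v,
\end{equation}
because the parallelogram spanned by $v$ and $v'$ has no interior lattice point. Both $\sw_v\sa\b$ and $\sw_v\b\sa$ represent the simple closed curve of class $v$ on the punctured torus. So if $\sa,\b\in\SL_2(\C)$ and $(\Tr\b,\Tr\sa,\Tr\sa\b)=(\phi_{e_1},\phi_{e_2},\phi_{e_1+e_2})$ for a point of $\calM$, then both words have trace $\phi_v$.

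\begin{Proposition}\label{prop.sign}
For every odd vector $r$, one has $\sigma_g(r)=I(\ell,L_r)$.
\end{Proposition}
\begin{proof}
The map $T_{e_1}^2$ acts on $\ell$ by $x\mapsto-x$ and preserves $\xi$. The reflection $(q,p)\mapsto(-q,p)$, composed with the character $(-1)^q$, fixes $\ell$ pointwise and changes the sign of $\omega$. Also $\ell\cap L_{(1,1)}=\{O\}$. So $I(\ell,L_r)$ obeys the rules \eqref{sym} and vanishes at $(1,1)$, and we may assume $r=(q,p)$ with $0<q<p$.

Put $x=iX$, $M(X)=\left(\begin{smallmatrix}X&1\\1&0\end{smallmatrix}\right)$ and $J=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. The matrices $\sa=iM(X)$ and $\b=iJ$ represent the point $x$ of $\ell$. The $k$-th letter $\sa$ of $\sw_r$ is preceded by $\lfloor kq/p\rfloor$ letters $\b$. Since $\b\sa\b^{-1}=-iM(-X)$ and $\b^2=-I$, there is a sign $\kappa$ such that
$$\sw_r=\kappa M(\epsilon_1X)\cdots M(\epsilon_{p-1}X)=\kappa\begin{pmatrix}P_{p-1}&P_{p-2}\\P_{p-2}&*\end{pmatrix}.$$
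This matrix is symmetric because it is a palindrome in symmetric matrices. As $\sa\b=\left(\begin{smallmatrix}-X&1\\-1&0\end{smallmatrix}\right)$, the matrix $U=\sw_r\sa\b$ has trace $\phi_r=-\kappa XP_{p-1}$. Thus the points of $\ell\cap L_r$ other than $O$ are the roots of $P_{p-1}$.

Fix such a root and put $\iota=P_{p-2}(X)$. From $\det\sw_r=1$ we get $\iota^2=-1$. The vector $\se=\binom01$ satisfies $U\se=\kappa\iota\se$ and $\b\sa\se=-\sa\b\se$. Choose $r'$ with positive entries and $\det(r,r')=1$, and let $V=\sw_{r'}\b\sa$. By \eqref{words}, $UV=\sw_{r+r'}\b\sa$ and $VU=\sw_{r+r'}\sa\b$, so $UV\se=-VU\se$. In the basis $(V\se,\se)$, the matrix $U$ is therefore $\mathrm{diag}(-\kappa\iota,\kappa\iota)$, while $V$ has diagonal entries $(\Tr V,0)$. This gives $\phi_{r+r'}=-\kappa\iota\,\phi_{r'}$, that is, $\lambda=-\kappa\iota$ in \eqref{omegaL}.

Finally $\xi=-X^{-1}\partial_X$, so $\xi(\phi_r)=\kappa P'_{p-1}$ and $\omega(\xi,\eta)=P'_{p-1}/\iota=-P_{p-2}P'_{p-1}$. We conclude by \eqref{sign}.
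\end{proof}

\subsection{The condition (H)}\label{sec.H}
Let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma(2)$ with $0\le b<d$ and $c>0$. Define $\alpha_1,\ldots,\alpha_d$ by $\alpha_1+\cdots+\alpha_k=\lfloor kc/d\rfloor$ for $k<d$ and $\alpha_1+\cdots+\alpha_d=c-1$. Put
$$E=\begin{pmatrix}1&-i\\-i&-1\end{pmatrix},\qquad N(\alpha)=i^\alpha\big(I+(\alpha+\mu)E\big),$$
where $\mu$ is a variable. In \cite[Section 3.1]{MY}, $-iH_1$ is the upper left entry of $N(\alpha_1)\overline{N(\alpha_2)}N(\alpha_3)\cdots N(\alpha_d)$, and $H_3$ is the upper left entry of the product of the first $b$ factors. Condition (H) is the following statement.

\begin{Theorem}\label{thm.H}
The polynomial $H_1$ has simple roots, and none of them is a root of $H_3$.
\end{Theorem}
\begin{proof}
Note that $E^2=0$ and $\overline E=JEJ$. The matrices $\sa=I+E$ and $\b=i(I+\mu E)J$ parametrize the line
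\begin{equation}\label{line}
(\phi_{e_1},\phi_{e_2},\phi_{e_1+e_2})=(2i\mu,\ 2,\ 2i(\mu+1))
\end{equation}
of $H_{e_2}$. We have $\sw_{(d,c)}=\sa^{\alpha_1}\b\sa^{\alpha_2}\cdots\b\sa^{\alpha_d}$. Hence $\sw_{(d,c)}\b=i^d\Pi J$, where $\Pi=G_1JG_2\cdots JG_d$ and $G_k=I+(\alpha_k+\mu)E$. The matrix $\Pi$ is symmetric because $(\alpha_k)$ is a palindrome, and $J\sa=\left(\begin{smallmatrix}2&-i\\i&0\end{smallmatrix}\right)$. So $\phi_{(d,c)}=i^d\Tr(\Pi J\sa)=2i^d\Pi_{11}$, which is $2H_1$ up to a power of $i$.

If $b=0$, then $H_3=1$. If $b>0$, the relation $ad-bc=1$ gives $\lfloor kc/d\rfloor=\lfloor ka/b\rfloor$ for $k<b$, and $\lfloor bc/d\rfloor=a-1$. The same computation then shows that $\phi_{(b,a)}$ is $2H_3$ up to a power of $i$. Since $(d,c)$ and $(b,a)$ form a basis, a common root of $H_1$ and $H_3$ would be the point $O$, which is not on the line \eqref{line}.

Finally, $\det((d,c),e_2)=d$ is odd. By Proposition~\ref{prop.simple}, the line \eqref{line} meets $L_{(d,c)}$ transversally. As $d\phi_{(d,c)}\neq0$ on $L_{(d,c)}\setminus\{O\}$, the roots of $H_1$ are simple.
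\end{proof}

\section{Asymptotics and reciprocity of the signature}

\subsection{Statement of the theorem}
Let $s=(b,d)$ be primitive. We write $A_g(s)=A_g(b/d)$, with $A_g(\pm e_1)=0$. Let $C$ be either $L_r$ with $r$ odd, or $H_v$ with $v\neq\pm s$, and set
$$B(C,s)=\frac14\sum_{C\cap H_s}\Big(\frac{\eta(\phi_s^2)}8\Big)^{g-1}.$$
On $\ell$ one has $\frac12\xi(\phi_s^2)=\Phi'_{b/d}(x^2)$. Therefore
\begin{equation}\label{AI}
A_g(\gamma^{-1}s)=\frac12\sum_{\gamma\ell\cap H_s}\Big(\frac{\xi(\phi_s^2)}2\Big)^{g-1}=\frac12I(\gamma\ell,H_s).
\end{equation}

\begin{Theorem}\label{thm.main}
For $\gamma\in\Gamma(2)$, the function $n\mapsto I(\gamma\ell,T_s^nC)$ on $2\Z$ is a polynomial of degree at most $3g-3$. Its coefficient of $n^{3g-3}$ is $c_gA_g(\gamma^{-1}s)B(C,s)$.
\end{Theorem}

Let us deduce Theorem~\ref{B}. Take $\gamma=I$ and $C=L_r$ with $r=(q,p)$, so that $T_s^nr=(q_n,p_n)$. There is $r'$ with $\det(r,r')=1$ and $s=\beta r+\Delta r'$. On both lines of $L_r$ we have $\phi_s^2=\Phi_{\beta/\Delta}(y^2)$, hence $B(L_r,s)=B_g(\beta/\Delta)$. With Proposition~\ref{prop.sign}, this gives (1). Since $d$ and $\Delta$ are never both even, (2) follows from Proposition~\ref{prop.odd}.

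If $s=\pm\gamma e_1$ or $C=L_s$, the function in Theorem~\ref{thm.main} is constant and the stated coefficient is $0$. We exclude these cases from now on. Then $\phi_s$ is non-constant on $\gamma\ell$ and on each line of $C$.

\subsection{Coordinates adapted to a twist}\label{sec.coord}
Choose $e$ with $\det(s,e)=1$. On the double cover of $\calM$ defined by $\phi_s=t+t^{-1}$, put
$$W^+=\phi_{e+s}-t^{-1}\phi_e,\qquad W^-=t\phi_e-\phi_{e+s},\qquad w=W^+/\phi_s.$$
Equation~\eqref{markoff} gives
\begin{equation}\label{W}
W^+W^-=\phi_s^2,\qquad \phi_{e+ks}=\frac{t^kW^++t^{-k}W^-}{t-t^{-1}},\qquad \omega=2\,\frac{dw}w\wedge\frac{dt}t.
\end{equation}
The twist $T_s$ acts by $w\mapsto tw$. The non-trivial character $\chi_s\in K$ with $\chi_s(s)=1$ acts by $w\mapsto-w$.

Near a point of $H_s$, write $t=\pm e^u$. Then $w+w^{-1}=\phi_e\tanh u$, so $w=\varepsilon ie^{u\mu}$ for a sign $\varepsilon$, where
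$$\mu=u^{-1}\operatorname{arcsinh}\big(\phi_e\tanh(u)/(2i\varepsilon)\big).$$
The function $\mu$ is holomorphic in $(u^2,\phi_e)$ and equals $\phi_e/(2i\varepsilon)$ at $u=0$. Hence $(u^2,\mu)$ are local coordinates on $\calM$, and $\omega=d\mu\wedge d(u^2)$. The twist sends $\mu$ to $\mu+1$, and $\chi_s$ preserves $\mu$.

We regard $C$ as the disjoint union of its lines. Let $Y$ be the compact Riemann surface, possibly disconnected, obtained by normalizing and compactifying
$$\{(P_0,P_1,t)\in\gamma\ell\times C\times\C^*\ |\ \phi_s(P_0)=\phi_s(P_1)=t+t^{-1}\}.$$
An index $0$ or $1$ means evaluation at $P_0$ or $P_1$. On $Y$, a prime denotes $t\,d/dt$. For even $n$, put
$$a_0=\frac{\xi(\phi_s)}{t-t^{-1}},\qquad a_1=\frac{\eta(\phi_s)}{t-t^{-1}},\qquad h=\frac{t^nw_1}{w_0},\qquad F=\log h,$$
$$\Theta=(-2a_0a_1F')^{g-1}\coth(F)\,dF.$$
Since $\gamma\ell\cap T_s^nC$ is finite, $h^2$ is not identically $1$ on any component of $Y$. As $\coth(F)\,dF=d\log(h-h^{-1})$, the form $\Theta$ is meromorphic on $Y$.

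A point of $Y$ has \emph{type I} if $t=\pm1$. It has \emph{type II} if $t=\pm i$ and $W_0^+W_1^+=W_0^-W_1^-=0$. Near a point of type I we have $F\equiv um\pmod{i\pi}$ and $F'=m+\nu$, where
$$m=n+\mu_1-\mu_0,\qquad \nu=u(\mu_1-\mu_0)'.$$
Both functions are holomorphic, and $\nu$ does not depend on $n$. With $G(N)=\coth N-1/N$, we define there
\begin{equation}\label{star}
\Theta^*=(-2a_0a_1)^{g-1}\Big(\frac{(m+\nu)^g-\nu^g}m+u(m+\nu)^gG(um)\Big)\frac{du}u.
\end{equation}
Note that the fraction inside the parentheses is a polynomial in $m$ and $\nu$. We postpone the proof of the following lemma to Section~\ref{sec.lemma}.

\begin{Lemma}\label{lem.main}
For every even $n$, one has $h^2\neq1$ at the points of type II, and
$$4\,I(\gamma\ell,T_s^nC)=-\sum_{\mathrm{type\ I}}\Res\Theta^*-\sum_{\mathrm{type\ II}}\Res\Theta.$$
\end{Lemma}

\subsection{Polynomiality and the leading term}
We prove Theorem~\ref{thm.main} by examining each residue in Lemma~\ref{lem.main}.

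At a point of type II, write $t=\pm ie^u$. Since $n$ is even, $h^2=e^{2nu}(w_1/w_0)^2$, and the value of $(w_1/w_0)^2$ in $\C\cup\{\infty\}$ is not $1$. The functions $a_1$ and $u(\log(w_1/w_0))'$ are holomorphic. So is $ua_0$, because $\xi$ has only a simple pole at $O$, where $\phi_s$ vanishes. Consequently
$$\Theta=u^{2-2g}\,\mathcal F(nu,\cdot)\,\frac{du}u,$$
where $\mathcal F(N,\cdot)$ is holomorphic near $N=0$ and near our point, and does not depend on $n$. Expanding in $N$ shows that the residue is a polynomial in $n$ of degree at most $2g-2$.

At a point of type I, $u^2a_0a_1$ is holomorphic, with value $\xi(\phi_s)\eta(\phi_s)/4$. The first term of \eqref{star} is a polynomial in $n$ of degree at most $g-1$. The second term has the form $u^{3-3g}\mathcal F(nu,\cdot)\,du/u$, with $\mathcal F$ holomorphic and independent of $n$ as before. At our point,
$$\mathcal F(N,\cdot)=\big(-\xi(\phi_s)\eta(\phi_s)/2\big)^{g-1}N^gG(N).$$
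So the residue is a polynomial in $n$ of degree at most $3g-3$. The coefficient of $N^{2g-3}$ in $G$ is $2(-1)^g\zeta(2g-2)\pi^{2-2g}$. Therefore the coefficient of $n^{3g-3}$ in $-\Res\Theta^*$ is
$$c_g\big(\xi(\phi_s)\eta(\phi_s)\big)^{g-1}\Res\frac{du}u.$$
This vanishes unless $\phi_s$ is unramified at both $P_0$ and $P_1$. In that case, a single point of $Y$ lies over $(P_0,P_1)$, and $\Res du/u=1$.

It remains to sum over the pairs with $\phi_s(P_0)=\phi_s(P_1)=\pm2$. For such a pair, $\xi(\phi_s)\eta(\phi_s)=\frac12\xi(\phi_s^2)\cdot\frac18\eta(\phi_s^2)$. As $C$ is $K$-invariant, the points $P_1$ with a prescribed sign of $\phi_s$ contribute one half of the sum defining $B(C,s)$. By \eqref{AI}, the total is $4c_gA_g(\gamma^{-1}s)B(C,s)$. This proves Theorem~\ref{thm.main}.

\subsection{The reciprocity law}\label{sec.rec}
We now prove Theorem~\ref{C}. Apply Lemma~\ref{lem.main} with $s=e_2$, $e=-e_1$, $n=0$ and $C=L_r$, and let both $\gamma$ and $r$ vary. The left-hand side is $4\sigma_g(\gamma^{-1}r)$. We claim that there are functions $F_j$, $G_j$ and an integer $N_0$ depending only on $g$ such that
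\begin{equation}\label{rank}
\sigma_g(\gamma^{-1}r)=\sum_{j=1}^{N_0}F_j(\gamma)\,G_j(r).
\end{equation}

Both $\det(\gamma e_1,e_2)$ and $\det(r,e_2)$ are odd. By Proposition~\ref{prop.simple}, $t$ is a local coordinate on $Y$ at all points with $t^4=1$. Fix such a value of $t$. Then $a_0$, $w_0$ and (for $t=\pm1$) $\mu_0$ are Laurent series in $u$ depending only on $(\gamma,P_0)$. Likewise $a_1,w_1,\mu_1$ depend only on $(r,P_1)$. The series $a_j$ have at most simple poles.

For $t=\pm1$, Equation~\eqref{star} shows that $\Res\Theta^*$ is a fixed polynomial in finitely many Laurent coefficients of $a_0,\mu_0,a_1,\mu_1$.

For $t=\pm i$, the point $P_j$ is of one of three kinds:
\begin{itemize}
\item $W_j^+\neq0$, and $w_j$ has a simple pole;
\item $W_j^-\neq0$, and $w_j$ has a simple zero;
\item $P_j=O$, and $w_j^{\pm1}=W_j^\pm/\phi_s$ are both holomorphic.
\end{itemize}
Consider the third kind. By Lemma~\ref{lem.deg}, $\phi_e$ vanishes to order at least $2$ at $O$ on $\gamma\ell$, and so does $\phi_{e+s}$ on $L_r$. Equation~\eqref{W} then gives the values $w_0^2=-1$ and $w_1^2=1$. Hence the kinds of $P_0$ and $P_1$ determine whether the point has type II. If it does, they also determine the value of $h^2$, which is $0$, $\infty$ or $-1$. Accordingly, $\coth F$ is a fixed power series in $h^2$, $h^{-2}$ or $h^2+1$. The rest of $\Theta$ has a pole of order at most $2g-1$. So for each pair of kinds, $\Res\Theta$ is a fixed polynomial in finitely many Laurent coefficients of $a_j$ and $w_j^{\pm1}$.

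Each monomial in these finitely many polynomials is the product of a function of $(\gamma,P_0)$ and a function of $(r,P_1)$. Summing over the points $P_0$ and $P_1$ of each kind gives \eqref{rank}.

Thus the integer-valued functions $r\mapsto\sigma_g(\gamma r)$, $\gamma\in\Gamma(2)$, span a finite-dimensional $\Q$-vector space. Choose a basis $r\mapsto\sigma_g(\gamma_jr)$, $1\le j\le N$, with $\gamma_1=I$, and set $\Sigma(r)=(\sigma_g(\gamma_jr))_j$. The vectors $\Sigma(r)$ span $\Q^N$. So there is a unique matrix $\rho(\gamma)$ with $\Sigma(\gamma r)=\rho(\gamma)\Sigma(r)$ for all $r$, and $\rho$ is a representation. By Theorem~\ref{thm.main}, $\rho(T_s^n)$ is a polynomial in $n\in2\Z$ of degree at most $3g-3$. Taking finite differences gives $(\rho(T_s^2)-I)^{3g-2}=0$, which completes the proof.

\subsection{Growth along quadratic irrationals}\label{sec.quad}
We prove Theorem~\ref{D}. Let $g\ge3$, $s=(3,1)$ and $s'=e_2$. Note that $A_g(s)$ and $A_g(s')$ are non-zero.

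\begin{Lemma}\label{lem.pair}
The numbers $B(H_{s'},s)$ and $B(H_s,s')$ are non-zero.
\end{Lemma}
\begin{proof}
They agree up to sign, by the antisymmetry of $\omega$. On the line \eqref{line} we have $\eta=\pm2\partial_\mu$, and \eqref{markoff} gives $\phi_s=-2iQ(\mu)$ with $Q=4\mu^3+4\mu^2+3\mu+1$. The four lines of $H_{s'}$ contribute equally, so
$$B(H_{s'},s)=\pm\sum_{Q=\pm i}(2QQ')^{g-1}=\pm2^g\operatorname{Re}(i^{g-1}\pi_{g-1}),\qquad\pi_k=\sum_{Q=i}Q'(\mu)^k.$$
The values of $Q'$ at the three roots of $Q-i$ are the roots of $Z^3+5Z^2+D$, where $D=80+64i$. Newton's identities give $\pi_2=25$ and
$$\pi_k\equiv(-5)^k-k(-5)^{k-3}D\pmod{D^2}\qquad(k\ge3).$$
Since $256$ divides $D^2$, the real part of $\pi_k$ is odd for $k\ge2$. For odd $k\ge3$, its imaginary part is congruent to $64$ modulo $128$. In both cases, $\operatorname{Re}(i^k\pi_k)\neq0$.
\end{proof}

For primitive $v$, put $\bA(v)=(A_g(\gamma_jv))_j\in\Q^N$. By Theorem~\ref{thm.main}, the coefficient of $n^{3g-3}$ in $\Sigma(T_v^nr)$ is $c_gB(L_r,v)\bA(v)$. Let $v\in\{s,s'\}$. Then $\bA(v)\neq0$, so the coefficient of $n^{3g-3}$ in $\rho(T_v^n)$ is $c_g\bA(v)\otimes\bB_v$, where $\bB_v$ is a linear form satisfying $\bB_v(\Sigma(r))=B(L_r,v)$.

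By Proposition~\ref{prop.odd}, $B(L_{(1,1)},v)\neq0$. Comparing top coefficients in the identity $\rho(\gamma)\Sigma(T_v^nr)=\Sigma(T_{\gamma v}^n\gamma r)$ for $r=(1,1)$, we get $\rho(\gamma)\bA(v)=\bA(\gamma v)$. In particular, by \eqref{AI}, the first coordinate of $\rho(T_s^n)\bA(s')$ is $\frac12I(\ell,T_s^nH_{s'})$. We compare top coefficients once more, using Theorem~\ref{thm.main} for $C=H_{s'}$, and then exchange $s$ and $s'$. This gives
$$\bB_s(\bA(s'))=\tfrac12B(H_{s'},s)\neq0,\qquad\bB_{s'}(\bA(s))=\tfrac12B(H_s,s')\neq0.$$

For even $n>0$, let $M_n=T_s^nT_{s'}^{-n}$. As $n\to\infty$, $n^{6-6g}\rho(M_n)$ tends to a non-zero multiple of $\bA(s)\otimes\bB_{s'}$, an operator of rank one and non-zero trace. So for large $n$, $\rho(M_n)$ has a simple dominant eigenvalue $\Lambda_n$ with $|\Lambda_n|\asymp n^{6g-6}$. Its spectral projector tends to a non-zero multiple of $\bA(s)\otimes\bB_{s'}$.

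The vector $s$ is odd. The first coordinate of $(\bA(s)\otimes\bB_{s'})\Sigma(s)$ is $A_g(s)B(L_s,s')$, which is non-zero by Proposition~\ref{prop.odd} because $\det(s,s')=3$. Hence, for $n$ large and fixed, the odd vectors $(q_k,p_k)=M_n^ks$ satisfy $|\sigma_g(q_k,p_k)|\asymp|\Lambda_n|^k$ as $k\to\infty$. On the other hand, $\Tr M_n=9n^2+2$, so $|p_k|\asymp\lambda_n^k$, where $\lambda_n\sim9n^2$ is the largest eigenvalue of $M_n$. Therefore
$$\lim_{k\to\infty}\frac{\log|\sigma_g(q_k,p_k)|}{\log|p_k|}=\frac{\log|\Lambda_n|}{\log\lambda_n}\ \xrightarrow[n\to\infty]{}\ 3g-3.$$

It remains to see that the $q_k/p_k$ are convergents of their limit $\theta$, a quadratic irrational. The $M_n$-invariant quadratic form $\det(v,M_nv)$ has discriminant $(9n^2+2)^2-4$ and takes the value $-9n$ at $s$. Factoring it over $\mathbb R$ gives
$$|p_k(q_k-\theta p_k)|\longrightarrow\frac{9n}{\sqrt{(9n^2+2)^2-4}}<\frac12.$$
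By Legendre's criterion, $q_k/p_k$ is a convergent of $\theta$ for large $k$. Finally, a map $\theta\mapsto\pm\theta+2j$ moves $\theta$ into $(0,1)$. It preserves the estimate above, and it preserves $|\sigma_g|$ by \eqref{sym}. This proves Theorem~\ref{D}.

\subsection{The main lemma}\label{sec.lemma}
We end with the proof of Lemma~\ref{lem.main}, which consists in applying the residue theorem to $\Theta$. Since $\chi_s$ preserves $(C,\eta)$ and $\omega$, and changes $h$ into $-h$, we may replace $P_1$ by $\chi_sP_1$ in any local computation.

\smallskip\noindent\emph{A local fact.}
Let $(U,V)$ be coordinates near a point $P$ with $\omega=dV\wedge dU$. Let $Z_0,Z_1$ be distinct smooth curves through $P$, on which $U$ is non-constant, with holomorphic vector fields $\xi,\eta$. On $Z=\{U_0=U_1\}\subset Z_0\times Z_1$, consider the holomorphic function
$$\Xi=\xi(V)_0\,\eta(U)_1-\xi(U)_0\,\eta(V)_1.$$
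Then the residues of $\Xi^{g-1}d\log(V_1-V_0)$ on the branches of $Z$ at $(P,P)$ add up to $\omega_P(\xi,\eta)^{g-1}$.

Indeed, $\Xi(P,P)=\omega_P(\xi,\eta)$. If this number is zero, the form is holomorphic on each branch, as $g\ge2$. Otherwise the curves are transverse, so $(U_1-U_0,V_1-V_0)$ are coordinates on $Z_0\times Z_1$. Then $Z$ is smooth and $V_1-V_0$ has a simple zero on it. We will apply this with $Z_0=\gamma\ell$ and $Z_1=T_s^nC$.

\smallskip\noindent\emph{Points with $t=0$ or $\infty$.}
Here $P_0$ and $P_1$ go to infinity. So $a_0=O(x^{-2})$ vanishes and $a_1$ is bounded. The function $F'$ is bounded too, being the quotient of $dh/h$ by $dt/t$. As $\coth(F)\,dF$ has at most a simple pole, $\Theta$ is holomorphic.

\smallskip\noindent\emph{Points with $t\in\C^*$ which have neither type I nor type II.}
Here $t\neq\pm1$, and $W_0^+W_1^+\neq0$ or $W_0^-W_1^-\neq0$. In particular, $P_0,P_1\neq O$. By \eqref{W}, we can use the coordinates $(U,V)=(\log t,\pm2\log W^\pm)$, with the corresponding sign, near $P_0$ and near $T_s^nP_1$. Then $V_1-V_0=2F$, and $\Xi=-2a_0a_1F'$ is holomorphic. So $\Theta$ can have a pole only if $h=\pm1$, that is, if $T_s^nP_1$ equals $P_0$ or $\chi_sP_0$.

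Conversely, each $P\in\gamma\ell\cap T_s^nC$ with $P\ne O$ and $\phi_s(P)\neq\pm2$ gives four such triples $(P_0,P_1,t)$, from two choices of $P_1$ and two choices of $t$. By the local fact, they contribute $4\,\omega_P(\xi,\eta)^{g-1}$ in total.

\smallskip\noindent\emph{Points of type I.}
We use $(U,V)=(u^2,\mu)$. Then $V_1-V_0=m$ and $\Xi=-2a_0a_1\nu$. Since $dm=\nu\,du/u$, comparison with \eqref{star} gives
$$\Theta=\Theta^*+\Xi^{g-1}\frac{dm}m.$$
The last term can have a pole only if $m=0$, which again means that $T_s^nP_1$ equals $P_0$ or $\chi_sP_0$. Each $P\in\gamma\ell\cap T_s^nC\cap H_s$ gives two choices of $P_1$. For each choice, $Y$ has degree two over $Z$, because $u=\sqrt U$. So the last term contributes $4\,\omega_P(\xi,\eta)^{g-1}$ for this point as well.

Adding all residues, we obtain
$$4\,I(\gamma\ell,T_s^nC)+\sum_{\mathrm{type\ I}}\Res\Theta^*+\sum_{\mathrm{type\ II}}\Res\Theta=0.$$

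\smallskip\noindent\emph{Points of type II.}
Suppose that $h=\pm1$ at such a point. We may assume $h=1$. Since $t^{\pm n}W_1^\pm=h^{\pm1}W_0^\pm$, all four functions $W_j^\pm$ vanish there. So $P_0=P_1=O$, and $C=L_r$ for an odd vector $r$. The functions $(\phi_s,W^+,W^-)$ are coordinates on the ambient space $\C^3$ near $O$. The same relations then show that $P_0$ and $T_s^nP_1$ approach $O$ in the same direction. Thus $\gamma\ell$ is tangent at $O$ to a line of $L_{r'}$, where $r'=T_s^nr$ is odd.

However, $\phi_{\gamma e_1}$ vanishes identically on $\gamma\ell$. By Proposition~\ref{prop.simple}, it has a simple zero at $O$ on both lines of $L_{r'}$, because $\det(r',\gamma e_1)$ is odd. This contradiction shows that $h^2\neq1$ and completes the proof of the lemma.\qed

\end{document}
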